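\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\bu{\mathbf u}
\def\bv{\mathbf v}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bc{\mathbf c}
\def\bp{\mathbf p}

\begin{document}
\begin{center}
{\Large The exact form of Hilbert's inequality for arbitrary nodes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For arbitrary distinct real numbers $x_n$ and prescribed moduli $|u_n|$, we compute the maximum of $|\sum_{m\ne n}\overline{u_m}u_n/(x_m-x_n)|$. It is an explicit entropy integral. We deduce a description of all weights for which the weighted Hilbert inequality holds, and a formula for the norm of every generalized weighted Hilbert matrix. Further consequences are an oscillation theorem for the eigenvectors, sharp weighted inequalities, a rearrangement inequality for Hilbert's form, and the conjecture of Preissmann and L\'ev\^eque on the top eigenvector of the classical Hilbert matrix.
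\end{abstract}

\section{Introduction}

Let $R\ge2$, let $x_1,\ldots,x_R$ be distinct real numbers (the {\em nodes}) and let $c_1,\ldots,c_R$ be non-zero real numbers. The generalized Hilbert matrix $A=A(\bx)$ and its weighted version $B=B(\bx,\bc)$ have zero diagonal and entries
$$
a_{m,n}=\frac1{x_m-x_n},\qquad b_{m,n}=\frac{c_m\,c_n}{x_m-x_n}\qquad(m\ne n).
$$
The large sieve and the mean value theorem for Dirichlet polynomials both follow from bounds for {\em Hilbert's form}
$$
Q(\bu)=-i\,\bu^*A\bu=\frac1i\sum_{m\ne n}\frac{\overline{u_m}\,u_n}{x_m-x_n}.
$$
In these applications the arguments of the $u_n$ are unknown, so the bound may involve only their moduli. This paper finds the best such bound. Theorem \ref{thm:max} states that
\begin{equation}\label{eq:intro}
\Big|\sum_{m\ne n}\frac{\overline{u_m}\,u_n}{x_m-x_n}\Big|\le\frac1{2\pi}\int_\RR\sum_nF_n(t)\log\frac{F_1(t)+\cdots+F_R(t)}{F_n(t)}\,dt,
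\qquad F_n(t)=\frac{|u_n|^2}{(t-x_n)^2},
\end{equation}
and that, {\em whatever the nodes and the moduli}, equality holds for a suitable choice of arguments.

The right-hand side of \eqref{eq:intro} involves no cancellation, and is a concave function of the $|u_n|^2$. Theorem \ref{thm:weights} uses this to list all weighted Hilbert inequalities and to compute $\Vert B\Vert$. Theorem \ref{thm:osc} extends the description of the extremal vector to the other eigenvectors of $B$. Theorem \ref{thm:MV} gives explicit sharp weighted inequalities, and Theorem \ref{thm:rearr} is a rearrangement inequality. Finally, Theorem \ref{thm:conj} proves the conjecture with which Preissmann and L\'ev\^eque end their paper \cite{PL13}, the starting point of this work.

{\bf Notations.}
The norm of a matrix is its operator norm on $\ell^2$. Inequalities between vectors are meant entry by entry. The form $Q$ is real and $Q(\overline\bu)=-Q(\bu)$, so $Q$ and $|Q|$ have the same maximum when the moduli are fixed. For $\bw\in[0,\infty)^R$ and $\bv\in\CC^R$ we put
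$$
F_n(z)=\frac{w_n}{(z-x_n)^2},\qquad F=\sum_nF_n,\qquad h(z)=\sum_n\frac{w_n}{x_n-z},\qquad f_\bv(z)=\sum_n\frac{v_n}{z-x_n},
$$
so that $h'=F$. The {\em entropy} of $\bw$ is
$$
E(\bw)=\frac1{2\pi}\int_\RR\sum_nF_n(t)\log\frac{F(t)}{F_n(t)}\,dt,
$$
where terms with $w_n=0$ are omitted. If $\bw>0$, then $F$ has $2R-2$ zeros, none of them real. We denote by $z_1,\ldots,z_{R-1}$ those in the upper half-plane. Zeros are always counted with multiplicity.

\section{A survey of earlier results and conjectures}\label{sec:survey}

\subsection{Weighted Hilbert inequalities}

Let $T_R$ be the matrix $A$ with nodes $1,\ldots,R$. The inequality of Hilbert and Schur is $\Vert T_R\Vert\le\pi$, and $\Vert T_R\Vert\to\pi$ as $R\to\infty$; see \cite{HLP52}. Put $\delta_n=\min_{m\ne n}|x_m-x_n|$. In connection with the large sieve \cite{MV73}, Montgomery and Vaughan \cite{MV74} proved that $\Vert A\Vert\le\pi/\min_n\delta_n$, and that
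\begin{equation}\label{eq:MV}
|Q(\bu)|\le C\sum_n\frac{|u_n|^2}{\delta_n}
\end{equation}
with $C=3\pi/2$. They asked whether one can take $C=\pi$. Preissmann \cite{P84} obtained $C=4.13\ldots$, and Selberg claimed $C=3.2$ in work that has not survived. Yangjit \cite{Y22} showed that the method of \cite{MV74,P84} cannot go below $3.19497$, and Rodgers \cite{R26} recently proved that \eqref{eq:MV} is false with $C=\pi$.

So the weights $\pi/\delta_n$ are not valid, and one may ask which weights are. We answer this for each set of nodes. We do not determine the best constant in \eqref{eq:MV}, which requires a further optimization over the nodes.

We shall use Preissmann's spacing lemma (\cite{P84}; a proof is also given in \cite[Section 2.2]{Y22}):
\begin{equation}\label{eq:spacing}
\sum_{n\ne m}\frac{\delta_n}{(x_m-x_n)^2}\le\frac{\pi^2}{3\,\delta_m}\qquad(1\le m\le R).
\end{equation}

\subsection{A result and a conjecture by Preissmann and L\'ev\^eque}

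Theorem 1 of \cite{PL13} states that
\begin{equation}\label{eq:mono}
|b_{m,n}(\bx,\bc)|\le|b_{m,n}(\bx',\bc')|\ \text{ for all }m,n\quad\Longrightarrow\quad\Vert B(\bx,\bc)\Vert\le\Vert B(\bx',\bc')\Vert .
\end{equation}
The same paper shows that the eigenvalues of $B$ are simple and gives two quadratic identities for the eigenvectors (Lemmas 5 and 7 there). Its authors conjecture, with numerical support, that the entries of the top eigenvector of $T_R$ decrease strictly in modulus from the centre to the ends.\footnote{The displayed inequality in the arXiv version of \cite{PL13} is printed in the opposite direction. The discussion following it shows that decrease is meant.}

\subsection{Related methods}

Our proof rests on a factorization $F=f_\bv f_{\overline\bv}$ of Fej\'er--Riesz type. The two identities of \cite{PL13}, whose method goes back to Montgomery and Vaughan, are Laurent coefficients of this factorization.

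Formula \eqref{eq:intro} is an analogue, for discrete nodes, of Carleson's formula \cite{C60} for the Dirichlet integral of an outer function. The weights $p_n$ below resemble the local Dirichlet integrals of Richter and Sundberg \cite{RS91}. The matrices $\mathrm{diag}(\bp)+iA$ are Calogero--Moser matrices, whose connection with critical points of rational functions is well known; see \cite{GHY07}. Critical points of functions such as $h$ are studied by Semmler and Wegert \cite{SW17}. For rearrangements we use polarization, as in Baernstein and Taylor \cite{BT76}.

\section{New results}

\subsection{The maximum of Hilbert's form}

\begin{thm}\label{thm:max}
For all $\bw\in[0,\infty)^R$,
\begin{equation}\label{eq:max}
\max\big\{\,|Q(\bu)|\;:\;|u_n|^2=w_n\text{ for all }n\,\big\}=E(\bw).
\end{equation}
If $\bw>0$, then $E(\bw)=\sum_j\Im h(z_j)$. In this case the maximizer $\bv$ of $Q$ is unique up to a factor of modulus one, and is given by
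\begin{equation}\label{eq:extremal}
f_\bv(z)=\Big(\sum_nw_n\Big)^{1/2}\,\frac{\prod_j(z-z_j)}{\prod_n(z-x_n)} .
\end{equation}
\end{thm}

The proof consists in finding all critical points of $Q$ on the torus $\mathbb T_\bw=\{\bu:|u_n|^2=w_n\text{ for all }n\}$. It takes three lemmas. For $\bp\in\RR^R$ let
$$
L(\bp)=\mathrm{diag}(\bp)+iA,\qquad\text{so that}\qquad\bu^*L(\bp)\bu=\sum_np_n|u_n|^2-Q(\bu).
$$
We call $\bv\ne0$ {\em stationary}, with {\em multiplier} $\bp\in\RR^R$, if $L(\bp)\bv=0$, that is, if $(A\bv)_n=ip_nv_n$ for all $n$. For any $\bv\in\mathbb T_\bw$, a partial fraction expansion gives
\begin{equation}\label{eq:pf}
f_\bv(z)\,f_{\overline\bv}(z)=F(z)+\sum_n\frac{2\,\Re\big(\overline{v_n}\,(A\bv)_n\big)}{z-x_n}.
\end{equation}

\begin{lem}\label{lem:stat}
Let $\bv$ be stationary with multiplier $\bp$, and let $w_n=|v_n|^2$.

a) We have $f_\bv f_{\overline\bv}=F$. All $v_n$ are non-zero, $\sum_nv_n\ne0$, and the kernel of $L(\bp)$ is $\CC\bv$.

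b) The function $f_\bv$ has $R-1$ zeros $\zeta_j$, which can be numbered so that $\zeta_j\in\{z_j,\overline{z_j}\}$. Moreover,
\begin{equation}\label{eq:mult}
p_n=\sum_j\frac{\Im\zeta_j}{|x_n-\zeta_j|^2}\qquad\text{and}\qquad Q(\bv)=\sum_np_nw_n=\sum_j\Im h(\zeta_j).
\end{equation}
\end{lem}

\begin{proof}
The sum in \eqref{eq:pf} vanishes, which gives the factorization. If $v_n=0$, then $f_\bv(x_n)=(A\bv)_n=0$, whereas $F(x_n)>0$; this is impossible. A kernel of dimension at least two would contain a non-zero vector with a zero entry, so the kernel is a line. The coefficients of $z^{-2}$ at infinity give $|\sum v_n|^2=\sum w_n>0$.

The numerator of $f_\bv$ therefore has degree $R-1$. Its zeros, together with their conjugates, are the zeros of $F$. Computing the logarithmic derivative of $(z-x_n)f_\bv(z)$ at $x_n$ in two ways, we get
$$
ip_n=\frac{(A\bv)_n}{v_n}=\sum_j\frac1{x_n-\zeta_j}-\sum_{m\ne n}\frac1{x_n-x_m}.
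$$
The imaginary part is the first formula in \eqref{eq:mult}. The second follows from $\bv^*L(\bp)\bv=0$ and $\Im h(\zeta)=\sum_nw_n\Im\zeta/|x_n-\zeta|^2$.
\end{proof}

\begin{lem}\label{lem:crit}
Let $\bw>0$. The critical points of $Q$ on $\mathbb T_\bw$ are the stationary vectors in $\mathbb T_\bw$. Each choice of $\zeta_j\in\{z_j,\overline{z_j}\}$ comes from exactly one of them, up to a factor of modulus one.
\end{lem}

\begin{proof}
The derivative of $Q(\bv)$ with respect to $\arg v_n$ is $-2\Re(\overline{v_n}(A\bv)_n)$. It vanishes exactly when $(A\bv)_n/v_n$ is purely imaginary, which proves the first claim.

Given the $\zeta_j$, define $\bv$ by \eqref{eq:extremal} with $\zeta_j$ in place of $z_j$. Then $f_\bv f_{\overline\bv}$ and $F$ have the same zeros, poles and leading coefficient, so they are equal. Comparing double poles gives $|v_n|^2=w_n$, and \eqref{eq:pf} then shows that $\bv$ is stationary. Finally, the zeros of $f_\bv$ determine $\bv$ up to a scalar.
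\end{proof}

For $\bw>0$, we denote by $\bp(\bw)$ the multiplier of the vector \eqref{eq:extremal}.

\begin{lem}\label{lem:int}
For $\bw>0$ and $1\le n\le R$,
\begin{equation}\label{eq:p}
p_n(\bw)=\sum_j\frac{\Im z_j}{|x_n-z_j|^2}=\frac1{2\pi}\int_\RR\log\frac{F(t)}{F_n(t)}\,\frac{dt}{(t-x_n)^2}.
\end{equation}
In particular, $E(\bw)=\sum_np_n(\bw)\,w_n$.
\end{lem}

\begin{proof}
The first equality is \eqref{eq:mult}. The rational function $F/F_n$ equals $1$ at $x_n$, so for real $s$
$$
\frac{F}{F_n}(x_n+s)=\prod_j\Big|1-\frac s{z_j-x_n}\Big|^2\;\prod_{m\ne n}\Big|1-\frac s{x_m-x_n}\Big|^{-2}.
$$
We have $\int_0^\infty\log(1+\beta^2s^2)\,s^{-2}ds=\pi\beta$ for $\Re\beta>0$, and the real part of this formula extends by continuity to $\Re\beta=0$. With $\beta=\pm i/\omega$, this gives
$$
\int_0^\infty\log\Big|1-\frac{s^2}{\omega^2}\Big|^2\,\frac{ds}{s^2}=2\pi\,\frac{|\Im\omega|}{|\omega|^2}\qquad(\omega\in\CC,\ \omega\ne0).
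$$
The integrand in \eqref{eq:p} is non-negative, so we may group its values at $x_n+s$ and $x_n-s$. Each $z_j$ then contributes $2\pi\Im z_j/|x_n-z_j|^2$ to the integral, and each $x_m$ contributes $0$.
\end{proof}

{\em Proof of Theorem \ref{thm:max}.}
Nodes with $w_n=0$ may be deleted, and both sides of \eqref{eq:max} vanish if at most one node remains. So let $\bw>0$. The maximum of $Q$ on $\mathbb T_\bw$ is attained at a critical point. By Lemmas \ref{lem:stat} and \ref{lem:crit}, the critical values are exactly the numbers
$$
\pm\Im h(z_1)\pm\cdots\pm\Im h(z_{R-1}).
$$
Since $\Im h(z_j)>0$, the largest value occurs only when all signs are positive, that is, at the vector \eqref{eq:extremal}. It equals $\sum_np_n(\bw)w_n$, which is $E(\bw)$ by Lemma \ref{lem:int}. \hfill$\square$

\subsection{Admissible weights and the spectral norm of $B(\bx,\bc)$}

We call $\bp\in\RR^R$ {\em admissible} if
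$$
|Q(\bu)|\le\sum_np_n|u_n|^2\qquad\text{for all }\bu\in\CC^R,
$$
or equivalently if $L(\bp)$ is positive semidefinite.

\begin{thm}\label{thm:weights}
a) A vector $\bp$ is admissible if and only if $\bp\ge\bp(\bw)$ for some $\bw>0$. The map $\bw\mapsto\bp(\bw)$ is a bijection from $\{\bw>0:\sum w_n=1\}$ onto the set of minimal admissible vectors.

b) We have
\begin{equation}\label{eq:norm}
\Vert B(\bx,\bc)\Vert=\max_{\bw\ge0,\ \bw\ne0}\ \frac{E(\bw)}{\sum_nw_n/c_n^2}=\min_{\bw>0}\ \max_n\ c_n^2\,p_n(\bw).
\end{equation}
Up to a scalar, the only maximizer is $w_n=c_n^2|u_n|^2$, where $\bu$ is an eigenvector of $B$ for the eigenvalue $i\Vert B\Vert$. It is positive and satisfies $c_n^2\,p_n(\bw)=\Vert B\Vert$ for all $n$.
\end{thm}

\begin{proof}
a) Let $\bw>0$ and $\widetilde\bw\ge0$, and let $\widetilde F_n,\widetilde F$ be the functions attached to $\widetilde\bw$. Summing over the $n$ with $\widetilde w_n>0$ and using $\log s\le s-1$, we have at every real point other than a node
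$$
\sum_n\widetilde F_n\log\frac{\widetilde F}{\widetilde F_n}-\sum_n\widetilde F_n\log\frac F{F_n}\le\sum_n\Big(\frac{\widetilde F\,F_n}{F}-\widetilde F_n\Big)\le0 .
$$
Integration gives $E(\widetilde\bw)\le\sum_np_n(\bw)\widetilde w_n$. By Theorem \ref{thm:max}, $\bp(\bw)$ is admissible. It is minimal, since equality holds for the vector \eqref{eq:extremal}, which has no zero entry. That vector spans the kernel of $L(\bp(\bw))$, so $\bp(\bw)$ determines $\bw$ up to a scalar.

Conversely, let $\bp$ be admissible. Let $s\ge0$ be the least eigenvalue of $L(\bp)$, let $\bv$ be a corresponding eigenvector, and put $w_n=|v_n|^2$. Then $\bv$ is stationary with multiplier $(p_n-s)_n$, so $\bw>0$. This multiplier is admissible, so $\bv$ maximizes $Q$ on $\mathbb T_\bw$. By the uniqueness in Theorem \ref{thm:max}, $p_n-s=p_n(\bw)$ for all $n$.

b) Let $D=\mathrm{diag}(\bc)$. The Hermitian matrix $-iB$ has quadratic form $Q(D\bu)$, so the first equality in \eqref{eq:norm} follows from \eqref{eq:max}. Also, $\Vert B\Vert\le\lambda$ exactly when $(\lambda/c_n^2)_n$ is admissible, so the second equality follows from a).

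Now put $p_n=\Vert B\Vert/c_n^2$. The matrix $L(\bp)$ is positive semidefinite, and by Lemma \ref{lem:stat} its kernel is spanned by $D\bu$, where $B\bu=i\Vert B\Vert\bu$. If $\bw$ is a maximizer in \eqref{eq:norm}, then a maximizer of $Q$ on $\mathbb T_\bw$ lies in this kernel. This identifies $\bw$, and the argument above with $s=0$ gives $\bw>0$ and $\bp=\bp(\bw)$.
\end{proof}

\begin{rem}
Formula \eqref{eq:norm} has the shape of the Collatz--Wielandt formula for a positive matrix. Each positive trial vector $\bw$ gives the enclosure
$$
\min_nc_n^2\,p_n(\bw)\le\Vert B\Vert\le\max_nc_n^2\,p_n(\bw).
$$
\end{rem}

\subsection{An oscillation theorem for the eigenvectors of $B(\bx,\bc)$}

Write the eigenvalues of $B$ as $i\mu_1,\ldots,i\mu_R$, with $\mu_1>\cdots>\mu_R$. The position of an eigenvalue in this list can be read from its eigenvector, as in Sturm's theory.

\begin{thm}\label{thm:osc}
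If $\bu$ is an eigenvector of $B$ for the eigenvalue $i\mu_k$, then $\sum_nc_nu_n/(z-x_n)$ has exactly $k-1$ zeros in the lower half-plane and $R-k$ zeros in the upper half-plane.
\end{thm}

\begin{proof}
The vector $\bv=D\bu$ is stationary with multiplier $p_n=\mu_k/c_n^2$. Put $L=L(\bp)$. Since $DLD=\mu_kI+iB$ has eigenvalues $\mu_k-\mu_j$, the matrix $L$ has $k-1$ negative and $R-k$ positive eigenvalues. Let $V=\{\by:\sum y_n=0\}$. By Lemma \ref{lem:stat}, $\CC^R=V\oplus\CC\bv$. So the compression $K$ of $L$ to $V$ also has $k-1$ negative and $R-k$ positive eigenvalues.

Let $X=\mathrm{diag}(\bx)$. For $\by\in V$, let $Z\by$ be the projection of $X\by$ onto $V$ along $\bv$. The map $\by\mapsto f_\by(z)\prod_n(z-x_n)$ identifies $V$ with the polynomials of degree at most $R-2$, and $f_{X\by}(z)=zf_\by(z)$ for $\by\in V$. Thus $Z$ is multiplication by $z$ modulo the numerator of $f_\bv$, and its eigenvalues are the zeros of $f_\bv$.

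We have $XL-LX=i(J-I)$, where all entries of $J$ are $1$. As $L\bv=0$, it follows that for $\by\in V$
$$
(Z\by)^*L\by-\by^*LZ\by=\by^*(XL-LX)\by=-i\Vert\by\Vert^2 .
$$
In other words, $M=-iZ$ satisfies $M^*K+KM=I$. By the inertia theorem of Ostrowski and Schneider \cite{OS62}, if $K$ is Hermitian and $M^*K+KM$ is positive definite, then $K$ has as many positive (negative) eigenvalues as $M$ has eigenvalues of positive (negative) real part. Since $\Re(-i\zeta)=\Im\zeta$, the theorem follows.
\end{proof}

\subsection{Back to the question of Montgomery and Vaughan}

The weights $\pi/\delta_n$ were proposed as a local form of Hilbert's inequality that loses nothing for equally spaced nodes. Part a) below gives explicit weights with this property. Part b) shows that $\pi/\delta_n$ remains valid for a large class of vectors.

\begin{thm}\label{thm:MV}
a) For all nodes and all $\bu\in\CC^R$,
\begin{equation}\label{eq:local}
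|Q(\bu)|\le\sum_n|u_n|^2\,\Big(\sum_{m\ne n}\frac3{(x_m-x_n)^2}\Big)^{1/2},
\end{equation}
and the constant $3$ is best possible.

b) Inequality \eqref{eq:MV} holds with $C=\pi$ whenever
\begin{equation}\label{eq:order}
\big(|u_m|-|u_n|\big)\Big(\frac{|u_m|}{\delta_m}-\frac{|u_n|}{\delta_n}\Big)\ge0\qquad\text{for all }m,n .
\end{equation}
This is the case if all non-zero $u_n$ have the same modulus, or if $|u_n|=\delta_n^\gamma$ with $\gamma\le0$ or $\gamma\ge1$.
\end{thm}

Replacing the weights in \eqref{eq:local} by their maximum gives the upper bound in \cite[Corollary 2]{PL13}, and hence $\Vert A\Vert\le\pi/\min_n\delta_n$. The proof applies the identity of \cite[Lemma 5]{PL13} to the vector \eqref{eq:extremal}, whose moduli we are free to choose.

\begin{lem}\label{lem:schur}
If $w_n=r_n^2$ with all $r_n>0$, then
$$
r_n^2\,p_n(\bw)^2\le\sum_{m\ne n}\frac{r_m^2+2\,r_mr_n}{(x_m-x_n)^2}\qquad(1\le n\le R).
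$$
\end{lem}

\begin{proof}
Let $\bv$ be the vector \eqref{eq:extremal} and $p_n=p_n(\bw)$. Near $s=0$,
$$
f_\bv(x_n+s)=\frac{v_n}s+ip_nv_n-s\sum_{m\ne n}\frac{v_m}{(x_m-x_n)^2}+O(s^2).
$$
The constant terms in $f_\bv f_{\overline\bv}=F$ therefore give
$$
p_n^2\,|v_n|^2=\sum_{m\ne n}\frac{|v_m|^2+2\,\Re(\overline{v_n}v_m)}{(x_m-x_n)^2}. \qedhere
$$
\end{proof}

{\em Proof of Theorem \ref{thm:MV}.}
For a), take all $r_n=1$ in Lemma \ref{lem:schur} and apply Theorem \ref{thm:weights}. A constant smaller than $3$ would contradict $\Vert T_R\Vert\to\pi$.

For b), put $r_n=|u_n|$ and $w_n=r_n^2$. Delete the nodes with $r_n=0$, but keep the original values of $\delta_n$, so that \eqref{eq:spacing} remains true. We may assume that at least two nodes are left. Condition \eqref{eq:order} reads
$$
r_mr_n(\delta_m+\delta_n)\le r_m^2\delta_n+r_n^2\delta_m .
$$
By Lemma \ref{lem:schur}, symmetrization in $m$ and $n$, and \eqref{eq:spacing},
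$$
\sum_n\delta_nw_n\,p_n(\bw)^2\le\sum_{m\ne n}\frac{r_m^2\delta_n+r_mr_n(\delta_m+\delta_n)}{(x_m-x_n)^2}
\le3\sum_{m\ne n}\frac{r_m^2\,\delta_n}{(x_m-x_n)^2}\le\pi^2\sum_m\frac{w_m}{\delta_m}.
$$
The Cauchy--Schwarz inequality now gives $|Q(\bu)|\le\sum_nw_np_n(\bw)\le\pi\sum_nw_n/\delta_n$. \hfill$\square$

\subsection{Mean values and the large sieve}

For generic frequencies, Theorem \ref{thm:max} gives the exact size of the error terms in the two classical applications. We write $e(\theta)=\exp(2\pi i\theta)$.

\begin{cor}\label{cor:mean}
Let $\bu\in\CC^R$ and $w_n=|u_n|^2$.

a) We have
$$
\sup_{t_1<t_2}\ \bigg|\int_{t_1}^{t_2}\Big|\sum_nu_n\exp(ix_nt)\Big|^2dt-(t_2-t_1)\sum_nw_n\bigg|\le2E(\bw),
$$
with equality if $x_2-x_1,\ldots,x_R-x_1$ are linearly independent over $\mathbb Q$.

b) Let $\theta_1,\ldots,\theta_R$ be distinct modulo $1$. Put $G_n(\theta)=w_n/\sin^2\pi(\theta-\theta_n)$ and $G=\sum_nG_n$. Then
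$$
\sup_{M\in\ZZ,\ N\ge1}\ \bigg|\sum_{k=M+1}^{M+N}\Big|\sum_nu_n\,e(k\theta_n)\Big|^2-N\sum_nw_n\bigg|\le\int_0^1\sum_nG_n\log\frac G{G_n}\,d\theta,
$$
with equality if $1,\theta_1,\ldots,\theta_R$ are linearly independent over $\mathbb Q$.
\end{cor}

\begin{proof}
a) Let $u_n(t)=u_n\exp(ix_nt)$. The expression between the outer bars is $Q(\bu(t_1))-Q(\bu(t_2))$, and Theorem \ref{thm:max} gives the bound. Under the independence assumption, Kronecker's theorem shows that on every half-line $Q(\bu(t))$ comes arbitrarily close to both $E(\bw)$ and $-E(\bw)$.

b) After a common shift and reduction modulo $1$, we may assume that $|\theta_n|<1/2$ for all $n$. Take the nodes $x_n=\tan\pi\theta_n$, so that
$$
\sin\pi(\theta_m-\theta_n)=(x_m-x_n)\cos\pi\theta_m\cos\pi\theta_n .
$$
Put $y_n(k)=u_n\,e((k+\frac12)\theta_n)/\cos\pi\theta_n$. Summing the geometric series, we find that the expression between the outer bars is $\frac12\big(Q(\by(M))-Q(\by(M+N))\big)$. Its modulus is at most $E(\widetilde\bw)$, where $\widetilde w_n=w_n/\cos^2\pi\theta_n$. The substitution $t=\tan\pi\theta$ turns $\widetilde F_n(t)\,dt$ into $\pi G_n(\theta)\,d\theta$. Hence $E(\widetilde\bw)$ is one half of the integral of $\sum_nG_n\log(G/G_n)$ over a period.

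The upper bound can therefore be halved, and Kronecker's theorem shows as in a) that it is the halved bound which is attained. The case of equality in b) is thus to be read as
\begin{equation}\label{eq:sieve}
\sup_{M\in\ZZ,\ N\ge1}\ \bigg|\sum_{k=M+1}^{M+N}\Big|\sum_nu_n\,e(k\theta_n)\Big|^2-N\sum_nw_n\bigg|=\frac12\int_0^1\sum_nG_n\log\frac G{G_n}\,d\theta ,
\end{equation}
and \eqref{eq:sieve} holds with $\le$ for arbitrary $\theta_n$.
\end{proof}

\subsection{A rearrangement inequality}

For a finitely supported sequence $\bw\ge0$ on $\ZZ$, let $E_\ZZ(\bw)$ be its entropy for the nodes $x_n=n$. Let $\bw^\sharp$ be the rearrangement of $\bw$ with $w^\sharp_0\ge w^\sharp_1\ge w^\sharp_{-1}\ge w^\sharp_2\ge\cdots$. The classical rearrangement theorem for bilinear forms \cite[Chapter X]{HLP52} concerns positive, even, decreasing kernels. It has the following counterpart for the odd kernel $1/(m-n)$.

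\begin{thm}\label{thm:rearr}
We have $E_\ZZ(\bw)\le E_\ZZ(\bw^\sharp)$, with equality only if $\bw$ is a translate or a reflection of $\bw^\sharp$.

More generally, suppose that $x_{n+1}-x_n\ge1$ for $1\le n<R$. Let $\bu\in\CC^R$, and let $w_n=|u_n|^2$, extended by zero. Then $|Q(\bu)|\le E_\ZZ(\bw^\sharp)$.
\end{thm}

Let $k\in\ZZ$ and $\sigma(t)=k-t$, and let $I$ be one of the two open half-lines with endpoint $k/2$. Define $\bw^I$ from $\bw$ by exchanging $w_n$ and $w_{\sigma(n)}$ whenever $n\in I$ and $w_n<w_{\sigma(n)}$. For $t\in I\setminus\ZZ$ we have
\begin{equation}\label{eq:diff}
F(t)-F(\sigma(t))=\sum_{n\in I\cap\ZZ}(w_n-w_{\sigma(n)})\,\kappa_n(t),\qquad
\kappa_n(t)=\frac1{(t-n)^2}-\frac1{(t-\sigma(n))^2}>0 .
\end{equation}

\begin{lem}\label{lem:pol}
We have $E_\ZZ(\bw)\le E_\ZZ(\bw^I)$, with equality only if $\bw^I=\bw$ or $\bw^I=\bw\circ\sigma$.
\end{lem}

\begin{proof}
Let $\Phi(s)=s\log s$. Then $2\pi E_\ZZ(\bw)$ is the integral over $I$ of
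$$
\Phi(F(t))+\Phi(F(\sigma(t)))-\sum_{n\in\ZZ}\bigg(\Phi\Big(\frac{w_n}{(t-n)^2}\Big)+\Phi\Big(\frac{w_{\sigma(n)}}{(t-n)^2}\Big)\bigg).
$$
Replacing $\bw$ by $\bw^I$ changes neither the sum over $n$ nor $F(t)+F(\sigma(t))$. In \eqref{eq:diff}, it replaces each $w_n-w_{\sigma(n)}$ by its modulus. So $|F(t)-F(\sigma(t))|$ does not decrease, and it increases strictly if these differences take both signs. The lemma follows from the strict convexity of $\Phi$.
\end{proof}

{\em Proof of Theorem \ref{thm:rearr}.}
If $\bw\ne\bw^\sharp$, there are integers $m,n$ with $|m-\frac14|<|n-\frac14|$ and $w_m<w_n$. Take $k=m+n$, and let $I$ be the half-line containing $\frac14$. Passing to $\bw^I$ strictly decreases $\sum_lw_l|l-\frac14|$. Only finitely many rearrangements of $\bw$ have this sum below a given bound, so we reach $\bw^\sharp$ in finitely many steps. Lemma \ref{lem:pol} now gives the first assertion, with its case of equality.

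For the second assertion, we may assume by continuity that $w_1,\ldots,w_R>0$. Compute $\bp(\bw)$ for the nodes $1,\ldots,R$, and put $c_n=p_n(\bw)^{-1/2}$. For these nodes $\Vert B\Vert=1$, by Theorem \ref{thm:weights}. By \eqref{eq:mono}, $\Vert B(\bx,\bc)\Vert\le1$. Therefore
$$
|Q(\bu)|\le\sum_np_n(\bw)w_n=E_\ZZ(\bw)\le E_\ZZ(\bw^\sharp). \eqno\square
$$

\subsection{The classical Hilbert matrix $T_R$}

We can now prove the conjecture of Preissmann and L\'ev\^eque, for $R$ of either parity.

\begin{thm}\label{thm:conj}
Let $\bu$ be an eigenvector of $T_R$ for an eigenvalue of maximal modulus. Then $|u_n|=|u_{R+1-n}|$ for all $n$, and
$$
|u_n|>|u_{n+1}|\qquad\text{for }\ \frac{R+1}2\le n<R .
$$
\end{thm}

\begin{proof}
Conjugating $\bu$ if necessary, we may assume that the eigenvalue is $i\Vert T_R\Vert$. Put $w_n=|u_n|^2$, extended by zero to $\ZZ$. By Theorem \ref{thm:weights}, $\bw$ is the only maximizer of $E_\ZZ$ among the non-negative sequences supported in $\{1,\ldots,R\}$ with the same sum. Moreover, $w_n>0$ and $p_n(\bw)=\Vert T_R\Vert$ for $1\le n\le R$. As $E_\ZZ$ is invariant under reflections, $\bw$ is symmetric.

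Fix $n$ with $(R+1)/2\le n<R$, and take $\sigma(t)=2n+1-t$ and $I=(-\infty,n+\frac12)$. The map $\sigma$ sends $\{n+1,\ldots,R\}$ into $\{2,\ldots,n\}$, so $\bw^I$ is supported in $\{1,\ldots,R\}$. Lemma \ref{lem:pol} and uniqueness give $\bw^I=\bw$. Thus $w_m\ge w_{\sigma(m)}$ for all integers $m\in I$, and in particular $w_n\ge w_{n+1}$.

For $m=1$ the inequality is strict, because $\sigma(1)=2n>R$. By \eqref{eq:diff}, $F(t)>F(\sigma(t))$ on $I\setminus\ZZ$. Suppose that $w_n=w_{n+1}$. Substituting $\sigma(t)$ for $t$ in the integral \eqref{eq:p} for $p_{n+1}(\bw)$, we obtain
$$
2\pi\big(p_n(\bw)-p_{n+1}(\bw)\big)=\int_\RR\log\frac{F(t)}{F(\sigma(t))}\,\frac{dt}{(t-n)^2}=\int_I\kappa_n(t)\,\log\frac{F(t)}{F(\sigma(t))}\,dt>0 .
$$
This contradicts $p_n(\bw)=p_{n+1}(\bw)$. Hence $w_n>w_{n+1}$.
\end{proof}

\medskip
\noindent{\bf Correction to Corollary \ref{cor:mean} b).} The right-hand side in the statement should carry the factor $\frac12$, as in \eqref{eq:sieve}. The inequality is true as printed, but the case of equality holds only with this factor. No other result depends on it.

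\end{document}
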